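\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\gromov}[2]{\langle #1\,|\,#2\rangle_{x_0}}
\newcommand{\Teich}{\mathcal{T}(S)}
\newcommand{\ML}{\mathcal{ML}}

\title[A short proof of Miyachi's rigidity theorem]
{A short proof of Miyachi's rigidity theorem for holomorphic disks
in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G15; Secondary 30F40, 30F60}
\keywords{Teichm\"uller space, Gromov product, extremal length, Bers boundary}

\begin{document}

\begin{abstract}
H.~Miyachi proved that two holomorphic disks in Teichm\"uller space coincide
if their Gromov product is nontangentially unbounded at each point of a
boundary set of positive measure. We give a short proof of this theorem.
The Gardiner--Masur boundary, and the two structure theorems about it on which
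the original argument rests, are replaced by one elementary inequality for
interior points. Like the original, our proof quotes the continuity of
Thurston's length function and the ending lamination theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a compact orientable surface $S$, with or without boundary, such that
$\chi(S)<0$. We write $\Teich$ for the Teichm\"uller space of analytically
finite complex structures on its interior, and $d_T$ for the Teichm\"uller
distance. We choose a basepoint $x_0\in\Teich$ and form the
\emph{Gromov product}
$$
\gromov{x}{y}=\tfrac12\bigl(d_T(x_0,x)+d_T(x_0,y)-d_T(x,y)\bigr).
$$
Our aim is to give a short proof of the following theorem on mappings of the
unit disk $\mathbb{D}$.

\begin{theorem}[Miyachi {\cite[Theorem 1.1]{Miyachi}}]
\label{thm:main}
Let $f_1,f_2\colon\mathbb{D}\to\Teich$ be holomorphic, and let
$E\subset\partial\mathbb{D}$ be a measurable set of positive linear measure.
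If every $\zeta\in E$ is the nontangential limit of a sequence
$\{z_n\}\subset\mathbb{D}$ with $\gromov{f_1(z_n)}{f_2(z_n)}\to\infty$,
then $f_1=f_2$.
\end{theorem}

\subsection{}
Theorem \ref{thm:main} strengthens H.~Tanigawa's rigidity theorem for
holomorphic families of disks \cite[Theorem 1]{Tanigawa}, where the two disks
stay a bounded distance apart. The only earlier proof known to us is the one
in \cite{Miyachi}. It shows that, for almost every $\zeta\in E$, the sequences
$\{f_1(z_n)\}$ and $\{f_2(z_n)\}$ tend to points of the Bers boundary with the
same ending lamination.

To this end, three auxiliary objects are attached there to each sequence: a
limit of short curves, a point of the Gardiner--Masur boundary, and a measured
foliation with the same null set as that point. The first is controlled by
Bers' bound for short curves, Maskit's comparison of lengths and a theorem of
Abikoff on degenerate groups. The other two require the continuous extension
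of the Gromov product to the Gardiner--Masur compactification and the
description of its null sets \cite[Theorems 2.1 and 2.2]{Miyachi}, each of
which is established in a separate paper.

\subsection{}
We need none of these five results. We attach to a point $x\in\Teich$ a single
measured lamination $F_x$, one whose extremal length decreases by the largest
factor from $x_0$ to $x$. With a suitable normalization, it satisfies
\begin{equation}
\label{eq:key}
i(F_x,F_y)\le e^{-2\gromov{x}{y}}\qquad(x,y\in\Teich).
\end{equation}
The once holed torus illustrates the meaning of \eqref{eq:key}. In that case
$\Teich$ is the hyperbolic plane of curvature $-4$, and the left side is
$\sin(\theta/2)$, where $\theta$ is the angle between $x$ and $y$ as seen from
$x_0$. Thus a large Gromov product forces a small visual angle. For general
$S$, the proof of \eqref{eq:key} takes one line.

The same lamination $F_x$ is also short in the quasifuchsian manifold
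corresponding to $x$. Its limits therefore detect the ending laminations, and
\eqref{eq:key} compares these directly.

\subsection{}
The ingredients have the following origins. Inequality \eqref{eq:key} combines
Kerckhoff's formula with Minsky's inequality. It is a one-sided, interior
counterpart of an identity at infinity due to Miyachi \cite{Unification}.
E.~Klarreich \cite{Klarreich} also used the laminations $F_x$ to study
divergent sequences in $\Teich$. The way we identify the ending lamination is
known for a single Teichm\"uller ray; see \cite[Theorem 6.1]{Brock2} and
\cite[Proposition 2.1]{Bounded}. The exclusion of accidental parabolics by
means of traces is H.~Shiga's argument \cite{Shiga}, which we reproduce.

From \cite{Miyachi} we keep the plan of comparing boundary values in the Bers
embedding, and the two deep theorems on Kleinian groups stated in
\S\ref{subsec:kleinian}. We do not simplify those theorems, neither of which
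concerns the Teichm\"uller distance. What we simplify is the whole passage from
the hypothesis on Gromov products to the equality of the ending laminations.

\section{Notation}

If $S$ is a pair of pants, then $\Teich$ is a point and there is nothing to
prove. We assume from now on that $N=\dim_{\mathbb{C}}\Teich\ge1$.

\subsection{Measured laminations and extremal length}
We denote by $\mathcal{S}$ the set of isotopy classes of essential,
non-peripheral simple closed curves, and by $\ML$ the space of compactly
supported measured laminations on the interior of $S$. The weighted curves
$t\alpha$ ($t\ge0$, $\alpha\in\mathcal{S}$) are dense in $\ML$, the
projectivization of $\ML$ is compact, and the intersection number
$i(\cdot,\cdot)$ is continuous. If $F,G\in\ML$ have minimal and filling
supports and $i(F,G)=0$, then their supports are equal, since two distinct
minimal filling laminations cross (cf.~\cite{Thurston}).

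For $x\in\Teich$ and $\alpha\in\mathcal{S}$, the square root of the
\emph{extremal length} is
\begin{equation}
\label{eq:ext}
\|\alpha\|_x=\sup_\sigma
\frac{\ell_\sigma(\alpha)}{\operatorname{Area}(\sigma)^{1/2}},
\end{equation}
where $\sigma$ ranges over the conformal metrics on $x$ of finite positive
area, and $\ell_\sigma(\alpha)$ is the infimum of the $\sigma$-lengths of the
curves in $\alpha$. This function has a continuous extension to $\ML$ with
$\|tF\|_x=t\|F\|_x$ \cite[Proposition 3]{Kerckhoff}.
\emph{Minsky's inequality} \cite[Lemma 5.1]{Minsky} states that
\begin{equation}
\label{eq:minsky}
i(F,G)\le\|F\|_x\,\|G\|_x\qquad(F,G\in\ML).
\end{equation}
In particular $\|F\|_x>0$ for $F\ne0$, so the sphere
$$
\Sigma=\{F\in\ML\mid\|F\|_{x_0}=1\}
$$
is compact. \emph{Kerckhoff's formula} \cite[Theorem 4]{Kerckhoff} states that
\begin{equation}
\label{eq:kerckhoff}
e^{d_T(x,y)}=\max_{F\in\ML-\{0\}}\frac{\|F\|_x}{\|F\|_y}.
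\end{equation}

\subsection{The Bers embedding}
We regard $\Teich$ as a bounded domain in $\mathbb{C}^N$ by means of the Bers
embedding based at $x_0$, and take its closure $\overline{\Teich}$ and its
boundary $\partial\Teich$ in $\mathbb{C}^N$. The following facts are in
\cite{Bers}. Each $\varphi\in\mathbb{C}^N$ has a monodromy representation
$\rho_\varphi\colon\pi_1(S)\to\mathrm{PSL}_2(\mathbb{C})$, which depends
holomorphically on $\varphi$. For $\varphi\in\overline{\Teich}$ it is discrete
and faithful, and sends peripheral elements to parabolics. We say that
$\varphi$ has an \emph{accidental parabolic transformation} (APT) if
$\operatorname{tr}^2\rho_\varphi(\gamma)=4$ for some non-trivial,
non-peripheral $\gamma\in\pi_1(S)$. For $x\in\Teich$, the representation
$\rho_x$ is quasifuchsian, and so $x$ has no APT.

Let $L(\varphi,\alpha)$ be the translation length of $\rho_\varphi(\alpha)$ in
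hyperbolic $3$-space. For $x\in\Teich$, \emph{Bers' inequality}
\cite[Theorem 3]{Bers} bounds $L(x,\alpha)$ by twice the hyperbolic length of
$\alpha$ on $x$. Taking the hyperbolic metric for $\sigma$ in \eqref{eq:ext},
we get
\begin{equation}
\label{eq:bers}
L(x,\alpha)\le C\|\alpha\|_x,\qquad C=2\sqrt{2\pi|\chi(S)|}.
\end{equation}

\subsection{Kleinian groups}
\label{subsec:kleinian}
We quote two theorems. The first was stated by Thurston and proved by Brock
\cite[Theorem 7.1]{Brock}.

\begin{theorem}[Continuity of length]
\label{thm:length}
The function $L(\varphi,t\alpha)=tL(\varphi,\alpha)$ extends continuously to
$\overline{\Teich}\times\ML$.
\end{theorem}

By the density of weighted curves, \eqref{eq:bers} therefore holds with any
$F\in\ML$ in place of $\alpha$.

If $\varphi\in\partial\Teich$ has no APT, the hyperbolic manifold determined by
$\rho_\varphi$ has exactly one degenerate end. We denote the
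\emph{ending lamination} of this end by $\lambda(\varphi)$.

\begin{theorem}[Ending laminations]
\label{thm:ending}
Let $\varphi,\psi\in\partial\Teich$ have no APT.
\begin{enumerate}
\item[(a)] The lamination $\lambda(\varphi)$ is minimal and filling, and it is
the support of every $F\in\ML-\{0\}$ with $L(\varphi,F)=0$.
\item[(b)] If $\lambda(\varphi)=\lambda(\psi)$, then $\varphi=\psi$.
\end{enumerate}
\end{theorem}

Part (a) is the description of non-realizable laminations by Thurston
\cite[Chapter 9]{Thurston} and Bonahon \cite{Bonahon}, together with the fact
that a lamination of length zero is non-realizable
\cite[Corollary 7.3]{Brock}. Part (b) is the ending lamination theorem of
Brock, Canary and Minsky \cite{BCM}, restricted to one Bers slice.

\subsection{Bounded holomorphic functions}
A bounded holomorphic function $h$ on $\mathbb{D}$ has a nontangential limit
$h^*(\zeta)$ at almost every $\zeta\in\partial\mathbb{D}$
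(\emph{Fatou's theorem}). If $h^*$ vanishes on a set of positive measure, then
$h\equiv0$ (\emph{the theorem of F.~and M.~Riesz}).
See \cite[Chapter IV]{Tsuji} for both.

\section{Proof of the theorem}

\subsection{Two estimates}
By \eqref{eq:kerckhoff}, we can choose for each $x\in\Teich$ a lamination
$F_x\in\Sigma$ with
$$
\|F_x\|_x=e^{-d_T(x_0,x)}.
$$

\begin{lemma}
\label{lem:estimates}
For all $x,y\in\Teich$,
$$
L(x,F_x)\le Ce^{-d_T(x_0,x)}
\qquad\text{and}\qquad
i(F_x,F_y)\le e^{-2\gromov{x}{y}}.
$$
\end{lemma}

\begin{proof}
The first estimate is \eqref{eq:bers} for $F_x$. For the second,
\eqref{eq:minsky} and \eqref{eq:kerckhoff} give
\[
i(F_x,F_y)\le\|F_x\|_x\|F_y\|_x
\le e^{d_T(x,y)}\|F_x\|_x\|F_y\|_y
=e^{-2\gromov{x}{y}}.\qedhere
\]
\end{proof}

\subsection{Limits in the Bers boundary}

\begin{lemma}
\label{lem:limits}
Let $\{x_n\}_{n\ge1}$ and $\{y_n\}_{n\ge1}$ be sequences in $\Teich$ which
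converge to points $\varphi$ and $\psi$ of $\overline{\Teich}$ without APT.
If $\gromov{x_n}{y_n}\to\infty$, then $\varphi=\psi$.
\end{lemma}

\begin{proof}
By the triangle inequality, $d_T(x_0,x_n)$ and $d_T(x_0,y_n)$ are at least
$\gromov{x_n}{y_n}$. Hence they tend to infinity, and
$\varphi,\psi\in\partial\Teich$. Since $\Sigma$ is compact, we may pass to a
subsequence along which $F_{x_n}\to F$ and $F_{y_n}\to G$ with $F,G\in\Sigma$.
We let $n\to\infty$ in Lemma \ref{lem:estimates}. By Theorem \ref{thm:length}
and the continuity of the intersection number,
$$
L(\varphi,F)=0,\qquad L(\psi,G)=0,\qquad i(F,G)=0.
$$
By Theorem \ref{thm:ending}(a), the first two equalities show that the supports
of $F$ and $G$ are the minimal filling laminations $\lambda(\varphi)$ and
$\lambda(\psi)$. The third then gives $\lambda(\varphi)=\lambda(\psi)$, and so
$\varphi=\psi$ by Theorem \ref{thm:ending}(b).
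\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $j\in\{1,2\}$. By Fatou's theorem, $f_j$ has a nontangential limit
$f_j^*(\zeta)\in\overline{\Teich}$ at almost every $\zeta$. For a non-trivial,
non-peripheral $\gamma\in\pi_1(S)$, put
$\tau_\gamma(\varphi)=\operatorname{tr}^2\rho_\varphi(\gamma)-4$. This function
is holomorphic on $\mathbb{C}^N$ and has no zeros in the bounded domain
$\Teich$. Thus $\tau_\gamma\circ f_j$ is bounded, holomorphic and nowhere zero.
By the Riesz theorem, its boundary value $\tau_\gamma(f_j^*(\zeta))$ is
non-zero almost everywhere. As $\pi_1(S)$ is countable, $f_j^*(\zeta)$ has no
APT for almost every $\zeta$.

For almost every $\zeta\in E$, Lemma \ref{lem:limits} therefore applies to
$x_n=f_1(z_n)$ and $y_n=f_2(z_n)$, where $\{z_n\}$ is the sequence in the
hypothesis. It yields $f_1^*(\zeta)=f_2^*(\zeta)$. Each coordinate of $f_1-f_2$
is thus a bounded holomorphic function whose boundary values vanish on a set of
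positive measure. By the Riesz theorem again, $f_1=f_2$. \qed

\end{document}
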